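\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gA}{\mathfrak{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}

\title{\bf A pointwise paramagnetic inequality for Pauli\\
and Dirichlet-to-Neumann operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the diamagnetic inequality, a magnetic field lowers the Green function of a
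spinless particle at every point. We prove that for a particle of spin
$\frac12$ the opposite holds at every point of the diagonal. The result is valid
for every smooth unitary connection with bounded curvature on $\R^d$, abelian or
not, where $2\le d\le5$. Equality at a single point forces the connection to be
flat. The proof rests on an exact monotonicity formula in the mass. We obtain the
same pointwise inequality for the Dirichlet-to-Neumann operator of the Pauli
operator on a smooth simply connected planar domain, with an arbitrary magnetic
field and an arbitrary potential on the boundary. The inequality fails for the
heat kernel, and in the plane we find the highest power of the resolvent for
which it holds.
\end{abstract}

\section{Introduction}\label{Sintro}

Let $A_1,\ldots,A_d$ be smooth functions on $\R^d$ with values in the Hermitian
$n\times n$ matrices. Put $D_k=\partial_k-iA_k$ and $H=-\sum_kD_k^2$. The case
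$n=1$ describes a magnetic field and the case $n>1$ a Yang--Mills field. The heat
kernel $K^0$ of $H$ satisfies the diamagnetic inequality
\begin{equation}\label{edia}
\|K^0_t(x,y)\|\le g_t(x-y):=(4\pi t)^{-d/2}\,e^{-|x-y|^2/4t},
\end{equation}
see \cite{Sim} and \cite{HSU}. Ter Elst and Ouhabaz \cite{EO} proved the
corresponding domination for the Dirichlet-to-Neumann operator. These inequalities
are useful because they are pointwise and hold whatever the shape and the strength
of the field.

For a particle with spin one replaces $H$ by the Pauli operator
\[
P=\cd^2,\qquad \cd=-i\sum_{k=1}^d\gamma_k\,D_k,
\]
where the $\gamma_k$ are Dirac matrices, and one expects the inequality to be
reversed. Hogreve, Schrader and Seiler \cite{HSS} formulated this as a conjecture
on partition functions in the presence of an electric potential. Its consequence
for the ground state energy was proved for constant fields by Lieb (see
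\cite{AHS}) and for some other special fields by Avron and Seiler \cite{ASe}, but
Avron and Simon \cite{ASi} showed that it is false in general. Erd\H os \cite{Erd}
established paramagnetism in several asymptotic regimes and gave further
counterexamples. A statement that does hold for general fields is the bound of
Brydges, Fr\"ohlich and Seiler on the spinor determinant, which in the continuum is
available in dimensions two and three (\cite{BFS}, \cite{Sei}). All these
statements are global. The local quantity, which is the diagonal of the Green
function, is known in physics as the local condensate. It has been studied for
particular inhomogeneous fields and for large flux in \cite{DH}, and by simulation
in an interacting model in \cite{Bra}. We know of no earlier pointwise lower bound
that is valid for arbitrary fields.

Our purpose is to prove such a bound. Let $K$ be the heat kernel of $P$ and let
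$\tr$ be the matrix trace, normalised so that $\tr 1=1$. The Green functions of
$P+m^2$ and $-\Delta+m^2$ are both infinite on the diagonal. As usual, their
difference at the point $y$ is defined by
\begin{equation}\label{eSigma}
\Sigma(y,m)=\int_0^\infty e^{-m^2t}\,\big(\tr K_t(y,y)-(4\pi t)^{-d/2}\big)\,dt .
\end{equation}
If $K$ is replaced by $K^0$, then the integrand is at most $0$ by (\ref{edia}).

\begin{thm}\label{tmain}
Let $2\le d\le5$ and suppose that the curvature $F_{kl}=i[D_k,D_l]$ is bounded.
Then the integral {\rm(\ref{eSigma})} converges absolutely and
\[
\Sigma(y,m)\ge0
\]
for all $y\in\R^d$ and $m>0$. For each $y$ the function
$m\mapsto m^{2-d}\,\Sigma(y,m)$ is non-increasing. If $\Sigma(y,m)=0$ for one pair
$(y,m)$, then $F=0$ on $\R^d$.
\end{thm}

No smallness, decay, sign or symmetry of the field is required. The restriction
$d\le5$ is the range in which (\ref{eSigma}) makes sense for all fields, see
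Remark~\ref{rdim}. In Theorem~\ref{tformula} we write $\Sigma(y,m)$ as an integral
of squares. One consequence is that the determinant bound holds for the density of
the effective action, before integration over space (Corollary~\ref{cdet}).

Theorem~\ref{tmain} involves no electric potential, and in view of \cite{ASi} one
cannot expect to add an arbitrary one. For the Dirichlet-to-Neumann operator in the
plane, however, every potential on the boundary is allowed. Let $\Omega\subset\R^2$
be a bounded domain with smooth boundary $\Gamma$, let
$\vec a\in C^\infty(\overline\Omega,\R^2)$ and put $B=\partial_1a_2-\partial_2a_1$.
Denote by $\cn$, $\cn(\vec a)$ and $\cn_\pm$ the Dirichlet-to-Neumann operators in
$L_2(\Gamma)$ of $-\Delta$, of $-(\nabla-i\vec a)^2$ and of the two components
$-(\nabla-i\vec a)^2\mp B$ of the Pauli operator. Let
\[
\cm=\tfrac12\,(\cn_++\cn_-)
\]
be the average over the spin. We write $\lambda_1$ for the lowest eigenvalue.

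\begin{thm}\label{tdtn}
Suppose that $\Omega$ is simply connected and let $V\in L_\infty(\Gamma,\R)$. Then
\begin{equation}\label{eground}
\lambda_1(\cm+V)\le\lambda_1(\cn+V)\le\lambda_1(\cn(\vec a)+V).
\end{equation}
If $\lambda_1(\cm+V)>0$, then the following differences have continuous kernels and
\begin{equation}\label{epoint}
\big((\cn(\vec a)+V)^{-1}-(\cn+V)^{-1}\big)(y,y)\le0\le
\big((\cm+V)^{-1}-(\cn+V)^{-1}\big)(y,y)
\end{equation}
for all $y\in\Gamma$. If $\lambda_1(\cn_\pm+V)>0$ for both signs, then one may
replace $(\cm+V)^{-1}$ in {\rm(\ref{epoint})} by the average of the two operators
$(\cn_\pm+V)^{-1}$.
\end{thm}

The inequalities with $\cn(\vec a)$ express diamagnetism and are included for
comparison. Those with $\cm$ fail on every domain that is not simply connected
(Proposition~\ref{phole}).

Both theorems concern resolvents, and we do not settle any form of the conjecture
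of \cite{HSS} for partition functions. At the pointwise level a restriction of this
kind is unavoidable. We show in Section~\ref{Scons} that the infimum of
$\tr K_t(y,y)$ over all magnetic fields is zero, and that for $d=2$ the pointwise
inequality holds for $(P+m^2)^{-2}$ but for no higher power.

The proof of Theorem~\ref{tmain} combines two familiar ingredients. The first is
gauge invariance, in the form of a Ward identity. Its integrated scalar analogue
is the sum rule from which Harrell and Stubbe \cite{HS} derived a monotonicity
property of the heat trace. The second is an algebraic comparison between
correlation functions of the Dirac propagator, as in Weingarten's mass inequalities
\cite{Wei}. We keep the point $y$ fixed and decompose the heat kernel according to
its degree in the Clifford algebra. The Ward identity then becomes a differential
equation for $\tr K_t(y,y)$ whose right hand side consists of convolution squares,
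and these are positive after a Laplace transform. The diamagnetic inequality
controls the singularity at $t=0$. For Theorem~\ref{tdtn} we produce a trial
function by an index argument, in the spirit of Vafa and Witten \cite{VW} and of
Witten's deformation \cite{Wit}, and then let a potential well shrink to the
point~$y$.

\section{Background material}\label{Sback}

Here we fix the notation for Theorem~\ref{tmain} and collect the standard facts
that we need.

Let $\gamma_1,\ldots,\gamma_d$ be Hermitian matrices with
$\gamma_k\gamma_l+\gamma_l\gamma_k=2\delta_{kl}$. For
$I=\{k_1<\ldots<k_p\}$ put $\gamma_I=\gamma_{k_1}\cdots\gamma_{k_p}$. Then
\begin{equation}\label{econj}
\gamma_k\,\gamma_I\,\gamma_k=
\begin{cases}(-1)^p\,\gamma_I&\text{if }k\notin I,\\
(-1)^{p-1}\,\gamma_I&\text{if }k\in I.\end{cases}
\end{equation}
Hence $\tr\gamma_I=0$ for $I\ne\emptyset$, except possibly if $d$ is odd and $p=d$.
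We remove this exception by replacing $\gamma_k$ with $\gamma_k\oplus(-\gamma_k)$.
This replaces $P$ with $P\oplus P$ and does not change (\ref{eSigma}).

Let $\gA$ be the algebra spanned by the matrices $\gamma_I\otimes M$ with
$M\in\C^{n\times n}$, with the inner product $\tr(Y^*X)$. It is the orthogonal sum
of the subspaces $\gA_p$ spanned by the elements with $|I|=p$. We call $p$ the {\bf
degree}, and we define the self-adjoint operators $Q$ and $\Theta$ on $\gA$ by
\[
QX=pX\quad(X\in\gA_p)\qquad\text{and}\qquad
\Theta X=\sum_{k=1}^d\gamma_kX\gamma_k .
\]
An element is {\bf even} or {\bf odd} if it has only components of even or of odd
degree. It follows from (\ref{econj}) that
\begin{equation}\label{eTheta}
\Theta=d-2Q\ \text{ on even elements},\qquad
\Theta=2(Q-1)-(d-2)\ \text{ on odd elements}.
\end{equation}
Note that $Q\ge0$, and that $Q-1\ge0$ on odd elements.

We let $\cd$, $P$ and $H$ act column by column on $L_2(\R^d,\gA)$. The inner
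product $(\cdot,\cdot)$ of this space is linear in the first variable and its norm
is $\|\cdot\|_2$. Multiplication from the right by $\gamma_k$ commutes with these
operators. The operators $\cd$ and $P=\cd^2$ are essentially self-adjoint on
$C_c^\infty$ by \cite{Che}. Moreover,
\[
P=H+W,\qquad W=i\sum_{k<l}\gamma_k\gamma_l\otimes F_{kl}.
\]
We assume throughout that $\beta:=\sup_x\|W(x)\|<\infty$, so that $D(P)=D(H)$. The
operator $H$ commutes with $Q$.

The heat kernels $K^0$ and $K$ are smooth for $t>0$, and $K^0$ takes values in
$\gA_0$. By the Feynman--Kac--It\^o formula (see \cite{Sim}, and \cite{Gun} for
$n>1$) the quotient $K^0_t(x,y)/g_t(x-y)$ is the mean of the unitary parallel
transport along the Brownian bridge from $y$ to $x$. This gives (\ref{edia}). It
also gives the usual leading asymptotics: for fixed $x$ and $y$ the quotient tends,
as $t\downarrow0$, to the parallel transport $\tau(x,y)$ along the segment. The
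Dyson series in $W$ now shows that $K_t(x,y)$ is even and that
\begin{equation}\label{egauss}
\|K_t(x,y)-K^0_t(x,y)\|\le(e^{\beta t}-1)\,g_t(x-y),\qquad
\|K_t(x,y)\|\le e^{\beta t}\,g_t(x-y).
\end{equation}
In particular
\begin{equation}\label{elead}
\lim_{t\downarrow0}\frac{K_t(x,y)}{g_t(x-y)}=\tau(x,y),
\end{equation}
where $\tau(x,y)$ is unitary and $\tau(y,y)=1$.

\section{A local sum rule}\label{Ssum}

In this section and the next one $2\le d\le5$ and the point $y$ is fixed. After a
translation we may take $y=0$. For $s>0$ define
\[
E_s=K_s(\cdot,0),\qquad O_s=\cd E_s,\qquad \kappa(s)=\tr K_s(0,0).
\]
Then $E_s$ is even and $O_s$ is odd. Since $E_{s+r}=e^{-sP}E_r$, the function
$s\mapsto E_s$ is smooth with values in the domain of every power of $P$, and
\begin{equation}\label{ekappa}
(E_s,E_r)=\kappa(s+r),\qquad (O_s,O_r)=(PE_s,E_r)=-\kappa'(s+r).
\end{equation}
By (\ref{egauss}) the semigroup maps $L_2$ into $L_\infty$. Hence the
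$L_\infty$-norms of $E_s$, $O_s$ and $PE_s$ are locally bounded for
$s\in(0,\infty)$.

The components of higher degree are less singular at $s=0$ than the kernel itself.

\begin{lemma}\label{lsmall}
There is a $c>0$ such that
\[
\|QE_s\|_2\le c\,(s\wedge1)^{1-d/4}\qquad\text{and}\qquad
\|(Q-1)O_s\|_2\le c\,(s\wedge1)^{1/2-d/4}
\]
for all $s>0$. Moreover, $\|QE_s\|_1\to0$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
Since $P\ge0$, the norms $\|E_s\|_2$ and $\|O_s\|_2$ are non-increasing. So it
suffices to consider $s\le1$. Put $E^0_s=K^0_s(\cdot,0)$ and $U_s=E_s-E^0_s$. The
function $E^0_s$ has degree $0$ and $\cd E^0_s$ has degree $1$. Therefore
$QE_s=QU_s$ and $(Q-1)O_s=(Q-1)\cd U_s$. By (\ref{egauss}) one has
$\|U_s\|_1\le c\,s$ and $\|U_s\|_2\le c\,s^{1-d/4}$. Duhamel's formula gives
\[
U_{2s}=e^{-sP}U_s-\int_0^se^{-rP}\,W\,e^{-(s-r)H}E^0_s\,dr .
\]
Since $\|\cd e^{-rP}\|\le r^{-1/2}$ and $\|E^0_s\|_2\le c\,s^{-d/4}$, we obtain
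$\|\cd U_{2s}\|_2\le c\,s^{1/2-d/4}$.
\end{proof}

Both bounds are integrable at $s=0$, because $d\le5$. So we can define
\[
p(t)=\int_0^t\big((Q-1)O_s,O_{t-s}\big)\,ds,\qquad
q(t)=\int_0^t(QE_s,E_{t-s})\,ds .
\]
The eigenvalues of $Q$ are integers, so $|(QX,Y)|\le\|QX\|_2\|QY\|_2$, and likewise
for $Q-1$. Hence
\begin{equation}\label{epq}
|p(t)|\le c\,t^{2-d/2}\quad\text{and}\quad|q(t)|\le c\,t^{3-d/2}\qquad(0<t\le1),
\end{equation}
while $p$ and $q$ are $O(t)$ at infinity.

\begin{prop}\label{psum}
The function $q$ is locally Lipschitz on $(0,\infty)$, and
\begin{equation}\label{esum}
t\,\kappa'(t)+\tfrac d2\,\kappa(t)=p(t)+q'(t)
\end{equation}
for almost every $t>0$.
\end{prop}

\begin{proof}
{\bf Step 1.} Fix $t>0$. For $s\in(0,t)$ put
\[
I(s)=\sum_{k=1}^d(O_s\gamma_k,\,x_kE_{t-s}),
\]
which is well defined by (\ref{egauss}). We claim that
\begin{align}
I(s)&=\sum_{k=1}^d(x_kE_s\gamma_k,\,O_{t-s})+i\,(\Theta E_s,E_{t-s}),\label{eI}\\
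I'(s)&=-i\,(\Theta O_s,O_{t-s})-i\,(\Theta PE_s,E_{t-s}).\label{eIprime}
\end{align}
Let $h\in C_c^\infty(\R^d,\R)$ and write $\gamma(h)=\sum_l(\partial_lh)\gamma_l$.
Then $[\cd,h]=-i\gamma(h)$, that is,
\begin{equation}\label{ecomm}
(hX,\cd Y)-(h\,\cd X,Y)=-i\,(\gamma(h)X,Y)
\end{equation}
for all $X,Y\in D(\cd)$. The choice $X=E_s\gamma_k$, $Y=E_{t-s}$ gives
\[
(hO_s\gamma_k,E_{t-s})=(hE_s\gamma_k,O_{t-s})+i\,(\gamma(h)E_s\gamma_k,E_{t-s}).
\]
Next apply (\ref{ecomm}) to the pairs $(O_s\gamma_k,O_{t-s})$ and
$(PE_s\gamma_k,E_{t-s})$ and add. The term $(hPE_s\gamma_k,O_{t-s})$ cancels, and
we find
\begin{align*}
\frac d{ds}(hO_s\gamma_k,E_{t-s})
&=(hO_s\gamma_k,PE_{t-s})-(hPO_s\gamma_k,E_{t-s})\\
&=-i\,(\gamma(h)O_s\gamma_k,O_{t-s})-i\,(\gamma(h)PE_s\gamma_k,E_{t-s}).
\end{align*}
Take $h(x)=x_k\,\chi(x/j)$, where $\chi\in C_c^\infty(\R^d,[0,1])$ equals $1$ near
$0$. As $j\to\infty$, the function $\gamma(h)$ tends to $\gamma_k$ pointwise and
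boundedly. We integrate the last identity over a compact subinterval of $(0,t)$,
use dominated convergence in both identities and sum over $k$. This proves
(\ref{eI}) and (\ref{eIprime}).

\smallskip\noindent
{\bf Step 2.} By (\ref{egauss}) one has $\|x_kE_r\|_1\to0$ as $r\downarrow0$. So
$I(s)\to0$ as $s\uparrow t$, and the sum in (\ref{eI}) tends to $0$ as
$s\downarrow0$. Further,
\[
(\Theta E_s,E_{t-s})=d\,\kappa(t)-2\,(QE_s,E_{t-s})\to d\,\kappa(t)
\]
as $s\downarrow0$, since $\|QE_s\|_1\to0$. Hence $I(0+)=i\,d\,\kappa(t)$. Put
$b(s,r)=(QE_s,E_r)$, so that $\partial_1b(s,r)=-(QPE_s,E_r)$. By (\ref{eIprime}),
(\ref{eTheta}) and (\ref{ekappa}),
\[
i\,I'(s)=-2\kappa'(t)+2\big((Q-1)O_s,O_{t-s}\big)+2\,\partial_1b(s,t-s).
\]
Integration over $(0,t)$ gives
\begin{equation}\label{epre}
t\,\kappa'(t)+\tfrac d2\,\kappa(t)=p(t)+\int_0^t\partial_1b(s,t-s)\,ds ,
\end{equation}
where for the moment the last integral is an improper one.

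\smallskip\noindent
{\bf Step 3.} Let $0<t_0<t_1$. We show that $\partial_1b$ is bounded on the set of
all $s,r>0$ with $t_0\le s+r\le t_1$. If $s\ge t_0/2$, then we use
$|\partial_1b(s,r)|\le d\,\|PE_s\|_\infty\|E_r\|_1$. If $r\ge t_0/2$, then we use
that $Q$ commutes with $H$ to write
\[
-\partial_1b(s,r)=(QE_s,PE_r)+([Q,W]E_s,E_r),
\]
which is bounded by $c\,\|E_s\|_1(\|PE_r\|_\infty+\|E_r\|_\infty)$. Also
$b(0+,r)=0$ for all $r>0$. By Fubini's theorem,
\[
\int_{t_0}^{t_1}\!\int_0^t\partial_1b(s,t-s)\,ds\,dt
=\int_0^{t_1}b(t_1-r,r)\,dr-\int_0^{t_0}b(t_0-r,r)\,dr=q(t_1)-q(t_0).
\]
So $q$ is locally Lipschitz, and (\ref{esum}) follows from (\ref{epre}).
\end{proof}

\section{The paramagnetic inequality}\label{Spara}

By Lemma~\ref{lsmall} the integrals
\[
X_m=\int_0^\infty e^{-m^2s}\,(Q-1)^{1/2}O_s\,ds,\qquad
Y_m=\int_0^\infty e^{-m^2s}\,Q^{1/2}E_s\,ds
\]
converge absolutely in $L_2$ for all $m>0$. Up to constant weights, $Y_m$ consists
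of the components of degree at least $2$ of the Green function $G$ of $P+m^2$ with
pole $y$, and $X_m$ consists of the components of degree at least $3$ of $\cd G$.
We write
\[
\delta(t)=\kappa(t)-(4\pi t)^{-d/2}.
\]

\begin{thm}\label{tformula}
One has $\delta(t)=O(t^{2-d/2})$ as $t\downarrow0$, and
\begin{equation}\label{eformula}
\Sigma(y,m)=2\,m^{d-2}\int_m^\infty
\big(\|X_k\|_2^2+k^2\,\|Y_k\|_2^2\big)\,\frac{dk}{k^{d-1}}
\end{equation}
for all $m>0$.
\end{thm}

\begin{proof}
The function $t^{-d/2}$ solves the homogeneous form of (\ref{esum}), so
\begin{equation}\label{edelta}
t\,\delta'+\tfrac d2\,\delta=p+q' .
\end{equation}
Thus $(t^{d/2}\delta)'=t^{d/2-1}(p+q')$. By (\ref{elead}) one has
$t^{d/2}\delta(t)\to0$ as $t\downarrow0$. An integration by parts and (\ref{epq})
give
\[
t^{d/2}\delta(t)=t^{d/2-1}q(t)
+\int_0^t\Big(s^{d/2-1}p(s)-\big(\tfrac d2-1\big)s^{d/2-2}q(s)\Big)\,ds=O(t^2).
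\]
Since $\kappa$ is positive and non-increasing, $\delta$ is bounded on $[1,\infty)$.
So (\ref{eSigma}) converges absolutely, and $\Sigma(y,m)\to0$ as $m\to\infty$.

Multiply (\ref{edelta}) by $e^{-m^2t}$ and integrate by parts over $(0,\infty)$.
There are no boundary terms, because $t\,\delta(t)$ and $q(t)$ are $O(t^{3-d/2})$
at $0$ and $O(t)$ at infinity. The left hand side becomes
\[
\int_0^\infty e^{-m^2t}\big(\tfrac d2-1+m^2t\big)\,\delta(t)\,dt
=\big(\tfrac d2-1\big)\Sigma-\tfrac m2\,\partial_m\Sigma .
\]
The functions $p$ and $q$ are convolutions. By Fubini's theorem their Laplace
transforms at $m^2$ are $\|X_m\|_2^2$ and $\|Y_m\|_2^2$. Therefore
\begin{equation}\label{emono}
\big(\tfrac d2-1\big)\Sigma-\tfrac m2\,\partial_m\Sigma
=\|X_m\|_2^2+m^2\,\|Y_m\|_2^2 .
\end{equation}
The left hand side equals $-\frac12m^{d-1}\partial_m(m^{2-d}\Sigma)$. Since
$d\ge2$, the function $m^{2-d}\Sigma$ vanishes at infinity, and (\ref{eformula})
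follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tmain}}]
Convergence, positivity and monotonicity are contained in Theorem~\ref{tformula}
and its proof. Suppose that $\Sigma(y,m)=0$. Then $Y_k=0$ for all $k\ge m$. By
uniqueness of the Laplace transform, $E_s$ has degree $0$ for all $s>0$. In the
equation
\[
\partial_sE_s+HE_s=-WE_s
\]
the left hand side then has degree $0$ and the right hand side has degree $2$. So
both vanish, and $F_{kl}(x)\,E_s(x)=0$ for all $k$, $l$, $x$ and $s$. By
(\ref{elead}) the matrix $E_s(x)$ is invertible if $s$ is small enough, depending
on $x$. Hence $F=0$.
\end{proof}

\begin{remark}\label{rdim}
In every dimension the small time expansion of the heat kernel (see \cite{Gil})
gives
\[
\delta(t)=(4\pi t)^{-d/2}\Big(\frac{t^2}3\sum_{k<l}\tr F_{kl}(y)^2+O(t^3)\Big).
\]
So if $d\ge6$, then $\Sigma(y,m)=+\infty$ at each point where the curvature does
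not vanish.
\end{remark}

\section{The Dirichlet-to-Neumann operator}\label{Sdtn}

We turn to Theorem~\ref{tdtn}. Let $\Omega$, $\Gamma$, $\vec a$ and $B$ be as in
the introduction. Put $D_k=\partial_k-ia_k$, $D_\pm=D_1\pm iD_2$ and
$\partial_\pm=\partial_1\pm i\partial_2$. For $u\in W^{1,2}(\Omega)$ define
\[
\ga_\pm(u)=\int_\Omega|D_1u|^2+|D_2u|^2\mp B\,|u|^2,\qquad
J(u)=\int_\Omega2\IIm(\overline{D_1u}\,D_2u)-B\,|u|^2 .
\]
Then $\ga_\pm(u)=\|D_\pm u\|_2^2\pm J(u)$. Since $[D_1,D_2]=-iB$, the Hermitian
form that belongs to $J$ vanishes whenever one of its arguments is in
$C_c^\infty(\Omega)$. So $J(u)$ depends only on $u|_\Gamma$, and
\begin{equation}\label{esquares}
\ga_+(u_+)+\ga_-(u_-)=\|D_+u_+\|_2^2+\|D_-u_-\|_2^2
\quad\text{if }u_+|_\Gamma=u_-|_\Gamma .
\end{equation}
A solution of $D_\pm u=0$ is the product of a zero-free function in
$C^\infty(\overline\Omega)$ and a holomorphic or antiholomorphic function. Hence
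$D_\pm$ is injective on $W^{1,2}_0(\Omega)$, and $\ga_\pm$ is coercive on that
space by compactness. The operator $\cn_\pm$ is associated with the closed form
\[
\gb_\pm(\varphi)=\min\{\ga_\pm(u):u\in W^{1,2}(\Omega),\ u|_\Gamma=\varphi\}
\]
on $H^{1/2}(\Gamma)$, and $\cm$ is associated with $\gm=\frac12(\gb_++\gb_-)$. The
operators $\cn$ and $\cn(\vec a)$ are defined in the same way. All of them are
classical pseudo-differential operators of order $1$ with principal symbol $|\xi|$,
see \cite{CS}. So each differs by a bounded operator from
$\Lambda=(1-\partial_s^2)^{1/2}$, where $s$ is arc length.

The next proposition provides the trial function.

\begin{prop}\label{ptrial}
Suppose that $\Omega$ is simply connected and let $\psi\in C^\infty(\Gamma)$ be
strictly positive. Then there is a non-zero $\varphi\in H^{1/2}(\Gamma)$ such that
\[
\gm(\varphi)\le\int_\Gamma\frac{\cn\psi}{\psi}\,|\varphi|^2 .
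\]
\end{prop}

\begin{proof}
The harmonic extension of $\psi$ has the form $e^w$ with
$w\in C^\infty(\overline\Omega,\R)$. Put $\omega=\partial_+w$. Then
$\partial_+\overline\omega=\Delta w=-|\omega|^2$ in $\Omega$ and
$\partial_\nu w=\cn\psi/\psi$ on $\Gamma$. Let $Z$ be the space of all pairs
$(u_+,u_-)$ of functions in $W^{1,2}(\Omega)$ with the same trace. Define
$T_0,T\colon Z\to L_2(\Omega)^2$ by
\[
T_0(u_+,u_-)=(\partial_+u_+,\partial_-u_-),\qquad
T(u_+,u_-)=(D_+u_+-\omega u_-,\ D_-u_--\overline\omega u_+).
\]
The elements of $Z$ can be written uniquely as $u_\pm=v\pm iz$ with complex valued
$v\in W^{1,2}(\Omega)$ and $z\in W^{1,2}_0(\Omega)$. Then
$\partial_\pm u_\pm=f_1\pm if_2$, where
\[
(f_1,f_2)=\nabla v+(-\partial_2z,\partial_1z).
\]
On a simply connected domain every square integrable vector field has such a
decomposition, and the two terms are orthogonal (\cite{GR}, Section~I.3). So $T_0$
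is surjective and its kernel consists of the constant pairs in $Z$. Thus $T_0$ has
index $1$. The operator $T-T_0$ is compact. Hence $T$ has index $1$, and there is a
non-zero $(u_+,u_-)\in Z$ with
\begin{equation}\label{esystem}
D_+u_+=\omega\,u_-,\qquad D_-u_-=\overline\omega\,u_+ .
\end{equation}
Let $\varphi$ be the common trace. By (\ref{esystem}),
\[
\partial_+(u_+\overline{u_-})=(D_+u_+)\,\overline{u_-}+u_+\,\overline{D_-u_-}
=\omega\,(|u_+|^2+|u_-|^2).
\]
Therefore
$\partial_+(\overline\omega\,u_+\overline{u_-})
=|\omega|^2(|u_+|^2+|u_-|^2-u_+\overline{u_-})$.
We integrate over $\Omega$, take real parts and use (\ref{esystem}) once more. The
result is
\begin{equation}\label{eenergy}
\int_\Gamma(\partial_\nu w)\,|\varphi|^2
=\tfrac12\big(\|D_+u_+\|_2^2+\|D_-u_-\|_2^2\big)
+\tfrac12\int_\Omega|\omega|^2\,|u_+-u_-|^2 .
\end{equation}
By (\ref{esquares}) the right hand side is at least $\gm(\varphi)$. If $\varphi$
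were zero, then (\ref{eenergy}) would give $D_\pm u_\pm=0$ with
$u_\pm\in W^{1,2}_0(\Omega)$, so $u_+=u_-=0$. Hence $\varphi\ne0$.
\end{proof}

An inequality between ground state energies that holds for all potentials can be
localised at a point.

\begin{lemma}\label{llocal}
Let $L_1$ and $L_2$ be self-adjoint operators in $L_2(\Gamma)$ which differ from
$\Lambda$ by bounded operators, with $\lambda_1(L_1)>0$ and $\lambda_1(L_2)>0$.
Then $L_1^{-1}-L_2^{-1}$ has a continuous kernel $R$. If in addition
\[
\lambda_1(L_1+U)\le\lambda_1(L_2+U)
\]
for all $U\in L_\infty(\Gamma,\R)$, then $R(y,y)\ge0$ for all $y\in\Gamma$.
\end{lemma}

\begin{proof}
The operator $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$ is bounded from
$H^{-1}(\Gamma)$ into $H^1(\Gamma)$. Since $\Gamma$ has dimension one, the Dirac
measure at $x$ depends continuously on $x$ as an element of $H^{-1}(\Gamma)$. So
the kernel is continuous. The same applies to $L_1^{-1}-\Lambda^{-1}$. The kernel
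of $\Lambda^{-1}$, and hence that of $L_1^{-1}$, is of the form
$-\frac1\pi\log|x-x'|+O(1)$.

Let $\chi$ be the indicator function of the arc with centre $y$ and small length
$\varepsilon$. On the square of this arc the kernel
$\log(\varepsilon/|x-x'|)+O(1)$ has Hilbert--Schmidt norm $O(\varepsilon)$. So
\begin{equation}\label{elog}
(L_1^{-1}f,f)=\frac1\pi\log\frac1\varepsilon\;\Big|\int_\Gamma f\Big|^2+O(\varepsilon),
\end{equation}
uniformly for unit vectors $f$ that vanish outside the arc. Let $\mu$ be the
largest eigenvalue of $\chi L_1^{-1}\chi$, and let $f$ now be a unit eigenvector.
If we compare $f$ with $\varepsilon^{-1/2}\chi$ in (\ref{elog}), then we find that
$|\int f|^2=\varepsilon\,(1+o(1))$.

For $j\in\{1,2\}$ one has $\chi L_j^{-1}\chi\le\mu$ if and only if
$L_j-\mu^{-1}\chi\ge0$. This is true for $j=1$, and by assumption it is then true
for $j=2$. Hence
\[
0\le(L_1^{-1}f,f)-(L_2^{-1}f,f)=R(y,y)\,\Big|\int_\Gamma f\Big|^2+o(\varepsilon).
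\]
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tdtn}}]
First let $V$ be smooth. Then $\cn+V$ has a non-negative first eigenfunction
$\psi$. It is smooth by elliptic regularity and strictly positive by Hopf's lemma.
Since $\cn\psi/\psi=\lambda_1(\cn+V)-V$, Proposition~\ref{ptrial} gives
$\lambda_1(\cm+V)\le\lambda_1(\cn+V)$. Both sides are continuous functions of
$V\in L_2(\Gamma,\R)$, because $H^{1/2}(\Gamma)\subset L_4(\Gamma)$. So the
inequality holds for all bounded $V$. The second inequality in (\ref{eground})
follows from $|\nabla|u||\le|(\nabla-i\vec a)u|$.

Now (\ref{epoint}) follows from Lemma~\ref{llocal}, applied to the pairs
$(\cn+V,\cn(\vec a)+V)$ and $(\cm+V,\cn+V)$. Finally suppose that
$\lambda_1(\cn_\pm+V)>0$ for both signs. Since the inverse is operator convex,
\[
\tfrac12(\cn_++V)^{-1}+\tfrac12(\cn_-+V)^{-1}-(\cm+V)^{-1}
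\]
is positive semi-definite. Its kernel is continuous, and hence non-negative on the
diagonal.
\end{proof}

The assumption on the topology cannot be removed. The obstruction is the
Aharonov--Bohm effect, as in \cite{ASi}.

\begin{prop}\label{phole}
If $\Omega$ is not simply connected, then there are an $\vec a$ and a constant
$V>0$ for which the inequalities with $\cm$ in {\rm(\ref{eground})} and
{\rm(\ref{epoint})} are both false.
\end{prop}

\begin{proof}
Let $x_0$ lie in a bounded component of $\R^2\setminus\overline\Omega$ and put
$\vec a=\frac12\nabla\arg(x-x_0)$. Then $B=0$, so $\cm=\cn(\vec a)$. There is a
loop in $\Omega$ with holonomy $-1$. Hence $(\nabla-i\vec a)u=0$ implies $u=0$, and
$\lambda_1(\cm)>0=\lambda_1(\cn)$. As the constant $V$ decreases to $0$, the kernel
of $(\cm+V)^{-1}-(\cn+V)^{-1}$ is equal to $-(V|\Gamma|)^{-1}+O(1)$.
\end{proof}

\section{Some consequences}\label{Scons}

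We return to $\R^d$ and keep the assumptions of Theorem~\ref{tmain}. If
$f(\lambda)=\int_0^\infty e^{-t\lambda}\,w(t)\,dt$, then we understand
$\tr\big(f(P)-f(-\Delta)\big)(y,y)$ as $\int_0^\infty w(t)\,\delta(t)\,dt$, just as
in (\ref{eSigma}). For $f(\lambda)=-\log(\lambda+m^2)$ one takes
$w(t)=e^{-m^2t}/t$. Observe that $(P+m^2)^{1/2}$ is the Dirichlet-to-Neumann
operator of $-\partial_z^2+P+m^2$ on the half-space $\R^d\times(0,\infty)$.

\begin{cor}\label{cdet}
Let $y\in\R^d$, $m>0$ and $\mu\ge0$. If $d\le3$, then
\[
\tr\big(\log(P+m^2)-\log(-\Delta+m^2)\big)(y,y)\le0 .
\]
If $d\le4$, then
\[
\tr\Big(\big((P+m^2)^{1/2}+\mu\big)^{-1}-\big((-\Delta+m^2)^{1/2}+\mu\big)^{-1}\Big)(y,y)\ge0 .
\]
Both inequalities are strict unless $F=0$.
\end{cor}

\begin{proof}
The two weights are
\[
\frac{e^{-m^2t}}t=\int_m^\infty2k\,e^{-k^2t}\,dk\qquad\text{and}\qquad
\frac2\pi\int_0^\infty\frac{k^2}{k^2+\mu^2}\,e^{-(k^2+m^2)t}\,dk
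\le\frac{e^{-m^2t}}{\sqrt{\pi t}} .
\]
Since $\delta(t)=O(t^{2-d/2})$, their products with $\delta$ are integrable in the
stated dimensions. Apply Fubini's theorem and Theorem~\ref{tmain}.
\end{proof}

In the rest of this section $d=2$ and $n=1$. We take for $\gamma_1,\gamma_2$ the
Pauli matrices $\sigma_1,\sigma_2$. Then $P=P_+\oplus P_-$ with $P_\pm=H\mp B$,
where $B=F_{12}$. Let $G_\pm\in L_2(\R^2)$ be the Green function of $P_\pm+m^2$
with pole $y$.

\begin{cor}\label{cplane}
For every smooth bounded magnetic field, every $y\in\R^2$ and every $m>0$ one has
$\RRe(G_+,G_-)=(4\pi m^2)^{-1}$. Consequently,
\[
(P_++m^2)^{-2}(y,y)\cdot(P_-+m^2)^{-2}(y,y)\ge\big((-\Delta+m^2)^{-2}(y,y)\big)^2,
\]
and therefore $\tr(P+m^2)^{-2}(y,y)\ge(-\Delta+m^2)^{-2}(y,y)$.
\end{cor}

\begin{proof}
One has $(P_\pm+m^2)^{-2}(y,y)=\|G_\pm\|_2^2$ and
$(-\Delta+m^2)^{-2}(y,y)=(4\pi m^2)^{-1}$. There is no degree $3$, so $X_m=0$. The
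component of degree $2$ of the Green function is $\frac12(G_+-G_-)\sigma_3$. After
division by $m^2$ the identity (\ref{emono}) reads
\[
\tfrac12\big(\|G_+\|_2^2+\|G_-\|_2^2\big)-\frac1{4\pi m^2}=\tfrac12\|G_+-G_-\|_2^2 .
\]
This is the first statement. The others follow from the Cauchy--Schwarz inequality
and the inequality between the geometric and the arithmetic mean.
\end{proof}

For a function that decays faster than $\lambda^{-2}$ there is no pointwise lower
bound at all.

\begin{prop}\label{psharp}
Let $f\colon[0,\infty)\to[0,\infty)$ be continuous, with
$f(\lambda)=o(\lambda^{-2})$ as $\lambda\to\infty$. Then the infimum of
$\tr f(P)(0,0)$ over all smooth bounded magnetic fields on $\R^2$ is zero.
\end{prop}

\begin{proof}
Let $b>0$ and $c\in\R$. Choose a radial $\chi\in C_c^\infty(\R^2,\R)$ with
$\chi(0)=1$. Put
\[
\phi_0(x)=\tfrac b4\,|x|^2,\qquad
\phi_\varepsilon(x)=\phi_0(x)+c\,\chi(x/\varepsilon)\quad(0<\varepsilon\le1),
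\]
and let $P_\pm^\varepsilon$ belong to the potential
$(-\partial_2\phi_\varepsilon,\partial_1\phi_\varepsilon)$. The field
$\Delta\phi_\varepsilon$ is smooth and bounded. For $\varepsilon=0$ it is the
constant $b$, and the formula for the Landau levels gives
\[
\alpha_+:=f(P^0_+)(0,0)=\frac b{2\pi}\sum_{j\ge0}f(2jb),\qquad
\alpha_-:=f(P^0_-)(0,0)=\frac b{2\pi}\sum_{j\ge1}f(2jb).
\]
We claim that
\begin{equation}\label{ecore}
\lim_{\varepsilon\downarrow0}f(P^\varepsilon_\pm)(0,0)=e^{\mp2c}\,\alpha_\pm .
\end{equation}

Fix a sign and put $\rho_\varepsilon=e^{\mp2\phi_\varepsilon}$. The operator
$P^\varepsilon_\pm$ commutes with rotations, so only radial functions contribute to
the kernel at the origin. Since
$D_\pm(e^{\mp\phi_\varepsilon}v)=e^{\mp\phi_\varepsilon}\partial_\pm v$, the
substitution $u=e^{\mp\phi_\varepsilon}v$ turns the radial part of
$P^\varepsilon_\pm$ into the operator $L_\varepsilon$ with form
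$\int\rho_\varepsilon|\nabla v|^2$ on the radial functions in
$L_2(\rho_\varepsilon\,dx)$. Thus
\[
f(P^\varepsilon_\pm)(0,0)=\rho_\varepsilon(0)\,\|\ell_\varepsilon\|^2,
\qquad\text{where }\ell_\varepsilon(v)=\big(f^{1/2}(L_\varepsilon)v\big)(0).
\]
The quotients $\rho_\varepsilon/\rho_0$ are uniformly bounded above and away from
zero, and they tend to $1$ almost everywhere. By the Lax--Milgram lemma
$(L_\varepsilon+1)^{-1}\to(L_0+1)^{-1}$ strongly, and hence
$f^{1/2}(L_\varepsilon)\to f^{1/2}(L_0)$ strongly. If $v\in D(L_\varepsilon)$, then
$r\rho_\varepsilon(r)v'(r)=-\int_0^rs\,\rho_\varepsilon(s)\,(L_\varepsilon v)(s)\,ds$.
So $|v'|\le C\,\|L_\varepsilon v\|$ on $(0,1)$, with $C$ independent of
$\varepsilon$. For $\eta\in(0,1)$ let $e_{\eta,\varepsilon}$ be the indicator
function of $\{|x|<\eta\}$, divided by $\int_{|x|<\eta}\rho_\varepsilon$. Since
$\lambda f^{1/2}(\lambda)$ is bounded, it follows that
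\[
\Big|\,\|\ell_\varepsilon\|-
\|f^{1/2}(L_\varepsilon)e_{\eta,\varepsilon}\|_{L_2(\rho_\varepsilon dx)}\Big|\le C'\eta
\]
for all $\varepsilon\in[0,1]$. We first let $\varepsilon\downarrow0$ and then
$\eta\downarrow0$, and obtain $\|\ell_\varepsilon\|\to\|\ell_0\|$. Since
$\rho_0(0)=1$ and $\rho_\varepsilon(0)=e^{\mp2c}$ for $\varepsilon>0$, this proves
(\ref{ecore}).

As $b\to\infty$ one has $\alpha_+=O(b)$ and $\alpha_-=o(b^{-1})$. So we can choose
$b$ and $c$ such that both $e^{-2c}\alpha_+$ and $e^{2c}\alpha_-$ are as small as
we wish.
\end{proof}

The proposition applies to $(\lambda+m^2)^{-\theta}$ for all $\theta>2$, so the
exponent in Corollary~\ref{cplane} is optimal. It also applies to $e^{-t\lambda}$.
If one extends the field trivially to $\R^d$, then $\tr K_t(0,0)$ is multiplied by
$(4\pi t)^{-(d-2)/2}$. So in every dimension $d\ge2$ the integrand in
(\ref{eSigma}) can be negative at any prescribed time.

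\end{document}
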